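\documentclass[preprint,prb,aps]{revtex4-2}
\usepackage{amsmath}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\GMR}{{\rm GMR}}
\begin{document}

\title{Exact Width Dependence of Giant Magnetoresistance in Laterally Confined Multilayers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve exactly the classical Boltzmann equation for the current-in-plane giant magnetoresistance (GMR) of a trilayer wire of arbitrary width $w$. Numerical work has indicated that spin-independent scattering at the sides lowers the GMR on a scale set by the thicknesses and mean free paths. We prove that the decrease is monotonic for thin stacks with specular interfaces and bulk spin asymmetry, and that it fails in general. With a clean spacer the same side scattering raises the GMR by a factor that grows as the logarithm of the spacer mean free path $L$, and the width at which the GMR is halved vanishes as a power of $1/L$. When bulk and interface asymmetries nearly compensate, the sides can reverse the sign of the GMR. As $w\to0$ the GMR vanishes only as $A/\ln(1/w)$, where $A$ is given explicitly and does not depend on the side specularity. If the sides become specular at grazing incidence, the GMR tends to a nonzero limit.
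\end{abstract}

\maketitle

\section{INTRODUCTION}

The resistance of a stack of ferromagnetic (FM) and paramagnetic (PM) metal layers depends on the relative orientation of the magnetizations~\cite{baibich}. This giant magnetoresistance (GMR) is caused by spin-dependent scattering inside the layers and at their boundaries~\cite{review}. Devices are patterned into narrow stripes, and the effect of the stripe width has been measured by several groups~\cite{expt}.

The usual description of current-in-plane transport is the Fuchs--Sondheimer theory~\cite{fuchs}, extended to infinitely wide magnetic multilayers by Camley and Barna\'s~\cite{cb}. Wires of a single metal can be treated by following electron trajectories~\cite{chambers}, and this has been done for rectangular cross sections~\cite{rect}. The multilayer wire was studied numerically by Majumdar, Chen, and Hershfield (MCH)~\cite{mch}. With one specularity factor on all sides they found that the GMR falls as the wire narrows. Their rescaled curves nearly coincide, and the half-width is of the order of the thicknesses and mean free paths. They accounted for this with an isotropic effective mean free path in each layer, and they found an increase when the sides act selectively on one spin or one material. The later calculations of size effects known to us concern other mechanisms. These are lateral quantization with the current perpendicular to the layers, which can enhance, reduce, or invert the GMR~\cite{quantum}, and the contact resistance of short samples~\cite{petitjean}.

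Here we solve the model of MCH exactly and use the solution to answer three questions. (i) Must spin-independent side scattering lower the GMR? It does so at every width for a class of thin stacks, but in general the ratio of wire to slab GMR can be arbitrarily large, or negative. (ii) Is the half-width of the order of the thicknesses and mean free paths? It can be smaller than all of them by an arbitrarily large factor. (iii) What is left of the GMR in a very narrow wire? It decays only logarithmically, and for sides that are specular at grazing incidence it does not decay to zero.

Section II defines the model and gives its solution. The consequences are derived in Sec.~III and summarized in Sec.~IV.

\section{THE MODEL}

The wire and the electric field $E$ lie along $\hat z$, and the sides are at $x=0$ and $x=w$. The layers FM/PM/FM are stacked along $\hat y$, with thicknesses $t_F,t,t_F$ and total thickness $D$. All have the same spherical Fermi surface. For an electron of given spin we label the two ferromagnets by $a,b\in\{\up,\dn\}$, according to whether that spin is majority or minority in them. For any quantity $F_{ab}$ we write
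\[
F_F=F_{\up\up}+F_{\dn\dn},\qquad \Delta F=F_{\up\up}+F_{\dn\dn}-F_{\up\dn}-F_{\dn\up}.
\]
The magnetoresistance is then
\begin{equation}
\GMR(w)=1-\frac{\sigma_{AF}}{\sigma_F}=\frac{\Delta\sigma(w)}{\sigma_F(w)},
\end{equation}
and $w=\infty$ is the slab.

The mean free paths are $L_a$ in a ferromagnet and $L$ in the spacer. The largest and smallest of the three are $L_+$ and $L_-$. At an interface an electron is specularly reflected with probability $r_a$ and transmitted with probability $\tau_a>0$, where $r_a+\tau_a\le1$. In the notation of MCH, $r_a=S_aR_a$ and $\tau_a=S_aT_a$. The outer surfaces have specularity $P_a$, and the sides have specularity $S$, with $0\le S<1$.

Let ${\bf n}$ be the direction of the velocity, and put $\mu=|n_y|$ and $\nu=|n_x|$. We write the deviation from equilibrium as $g=eEn_z\,h\,\partial f^{eq}/\partial\epsilon$. Since $g$ is odd in $n_z$, neither bulk nor diffuse scattering contributes a source term. The Boltzmann equation becomes
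\begin{equation}
{\bf n}\cdot\nabla h+h/L(y)=1 ,
\end{equation}
where $L(y)$ is the local mean free path. At a boundary the outgoing $h$ is the sum of the incoming values multiplied by the probabilities above. In units of $ne^2/2mv_F$ the conductivity $\sigma_{ab}$ is the average of $\langle h\rangle$ over the cross section, where
\[
\langle F\rangle=\frac{3}{4\pi}\int d\Omega\,n_z^2F,\qquad
\langle F(\mu)\rangle=\frac32\int_0^1d\mu\,(1-\mu^2)F(\mu).
\]

Following trajectories backwards~\cite{chambers}, $h$ is the integral over $s>0$ of the total weight of the paths of length $s$. A path branches at each interface. Its weight is $\exp[-\int ds'/L(y)]$ times the probabilities of its boundary collisions. No collision changes $\mu$ or $\nu$, and the motion along $\hat x$ is independent of the motion along $\hat y$. The weight is therefore that of the same path in the slab, multiplied by $S^N$, where $N$ counts the side collisions.

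Put $u=\nu s/w$, with integer part $[u]$ and fractional part $\{u\}$. For a starting point uniform in $x$, $N$ equals $[u]+1$ with probability $\{u\}$ and equals $[u]$ otherwise. The mean of $S^N$ is thus
\begin{equation}
W(u)=S^{[u]}\,\bigl(1-(1-S)\{u\}\bigr),\qquad
M_S=\int_0^\infty W\,du=\frac{1+S}{2(1-S)} .
\end{equation}
Let $C_{ab}(s,\mu)$ be the total slab weight, averaged over $y$ and the sign of $n_y$. We obtain
\begin{equation}
\sigma_{ab}(w)=\Bigl\langle\int_0^\infty ds\,C_{ab}(s,\mu)\,W(\nu s/w)\Bigr\rangle .
\label{exact}
\end{equation}
The same argument applies to any number of layers and to angle-dependent coefficients.

We will use two properties of $C_{ab}$. First, at fixed vertical length $\mu s$, it is a positive superposition of exponentials $e^{-\gamma s}$ with $1/L_+\le\gamma\le1/L_-$ and total weight at most one. Here $\gamma$ is the mean of $1/L(y)$ along a path. Second, the weight of a path is a product $\Pi\,U_aV_b$. The factor $\Pi$ comes from the spacer, and $U_a$ and $V_b$ come from the two ferromagnets with their boundaries. Hence
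\begin{equation}
\Delta C=\sum_{\rm paths}\Pi\,(U_\up-U_\dn)(V_\up-V_\dn),
\label{product}
\end{equation}
where the sum includes the average over starting points. Only paths that cross the spacer contribute, so $\Delta C=0$ for $\mu s<t$.

It remains to find the Laplace transform $\hat C_{ab}(\lambda,\mu)=\int_0^\infty e^{-\lambda s}C_{ab}\,ds$. This is the mean of $h$ in a slab with $\lambda$ added to every inverse mean free path. That one-dimensional problem is standard~\cite{cb,slab}, and we record its solution in the form we need. Define
\begin{gather*}
\ell=(L^{-1}+\lambda)^{-1},\quad \eta=e^{-t/\mu\ell},\quad k=\ell(1-\eta),\\
\ell_a=(L_a^{-1}+\lambda)^{-1},\quad f_a=e^{-t_F/\mu\ell_a},\quad
\xi_a=P_af_a^2,\quad c_a=\ell_a(1-f_a)(1+P_af_a).
\end{gather*}
A round trip through a ferromagnet changes $h$ into $\xi_ah+c_a$. After summing the multiple reflections, a value $h_{in}$ arriving from the spacer is returned as $\rho_ah_{in}+j_a$, with
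\[
\rho_a=r_a+\frac{\tau_a^2\xi_a}{1-r_a\xi_a},\qquad j_a=\frac{\tau_ac_a}{1-r_a\xi_a}.
\]
The integral of $h$ across the ferromagnet, summed over both signs of $n_y$, is $K_a+\mu j_ah_{in}$, where
\[
K_a=2\ell_at_F-\mu\ell_a^2(1-f_a)\bigl(2-P_a(1-f_a)\bigr)+\frac{\mu r_ac_a^2}{1-r_a\xi_a}.
\]
The values leaving the two interfaces into the spacer satisfy $h_1=j_a+\rho_a(k+\eta h_3)$ and $h_3=j_b+\rho_b(k+\eta h_1)$. Adding the three layers gives
\begin{equation}
2D\hat C_{ab}=K_a+K_b+\mu j_a(k+\eta h_3)+\mu j_b(k+\eta h_1)+2\ell t+\mu k(h_1+h_3-2\ell).
\label{slab}
\end{equation}
With $m_a=j_a-(1-\rho_a)\ell$, the right side is a sum of terms that depend on $a$ alone or on $b$ alone, plus
\[
\mu\eta\,\frac{2m_am_b+\eta(\rho_am_b^2+\rho_bm_a^2)}{1-\eta^2\rho_a\rho_b}.
\]
Only this last term survives in $\Delta\hat C$, and it yields a square:
\begin{equation}
\Delta\hat C=\frac{\mu\eta}{D}\,
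\frac{(1-\eta\rho_\up)(1-\eta\rho_\dn)}{1-\eta^2\rho_\up\rho_\dn}\,(H_\up-H_\dn)^2,
\qquad H_a=\frac{j_a+\rho_ak}{1-\eta\rho_a}.
\label{square}
\end{equation}
Here $H_a$ is the common value of $h_1$ and $h_3$ when $b=a$. The slab GMR is therefore never negative, and we assume that it is not zero. For real $\lambda\ge0$ we have the bounds, independent of $L$,
\begin{equation}
0\le j_a\le L_a,\quad 0\le K_a\le2L_at_F,\quad 0\le k\le t/\mu,\quad
1-\rho_a\ge(1-r_a)(1-e^{-2t_F/L_a}).
\label{bounds}
\end{equation}

Finally, put $\kappa=\ln(1/S)$ for $S>0$. The function $e^{\kappa u}W(u)$ has period one. Its Fourier coefficients are $(1-S)^2/(Sz_n^2)$, with $z_n=\kappa+2\pi in$. Equation (\ref{exact}) becomes
\begin{equation}
\sigma_{ab}(w)=\frac{(1-S)^2}{S}\sum_{n=-\infty}^{\infty}\frac{1}{z_n^2}
\bigl\langle\hat C_{ab}(\nu z_n/w,\mu)\bigr\rangle .
\label{series}
\end{equation}
The series converges absolutely because $|\hat C_{ab}|\le L_+$. For $S=0$ the Fourier transform of $W(|u|)$ gives instead
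\[
\sigma_{ab}(w)=\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,\frac{\sin^2(\omega/2)}{(\omega/2)^2}
\bigl\langle\hat C_{ab}(i\nu\omega/w,\mu)\bigr\rangle .
\]
Together with Eq.~(\ref{slab}), these formulas express the conductivity at any width through elementary functions.

\section{ANALYTICAL RESULTS}

We distinguish two special cases. In the \emph{bulk scattering case}, $L_\up>L_\dn$ and all other parameters are spin independent. In the more general \emph{ordered case}, $L_\up>L_\dn$, $\tau_\up\ge\tau_\dn$, $P_\up\ge P_\dn$, and $r_\up=r_\dn=r$. No term of Eq.~(\ref{product}) is then negative, and the transmitted paths that enter both ferromagnets give positive terms. Consequently $\Delta\sigma(w)$ is positive and increases with both $w$ and $L$. Unless one of these cases is named, the parameters are arbitrary.

\medskip\noindent\textbf{Effective mean free path.}
The number $N$ has mean $u$ and lies in an interval of length one. Jensen's inequality and Hoeffding's lemma~\cite{hoeffding} then give $e^{-\kappa u}\le W(u)\le e^{-\kappa u+\kappa^2/8}$. Therefore, for $S>0$,
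\begin{equation}
1\le\frac{\sigma_{ab}(w)}{\langle\hat C_{ab}(\kappa\nu/w,\mu)\rangle}\le e^{\kappa^2/8}.
\label{cottey}
\end{equation}
The denominator describes a slab in which the direction-dependent rate $\kappa|n_x|/w$ has been added to every inverse mean free path. Cottey introduced this approximation for a single film~\cite{cottey}. Equation (\ref{cottey}) bounds its error for all multilayers and all widths. At $S=0.9$, the value used by MCH, the error is below $0.14\%$. To this accuracy $\sigma_{AF}/\sigma_F$ depends on $w$ and $S$ only through $w/\kappa$.

\medskip\noindent\textbf{Wide wires.}
We have $W(u)=1-(1-S)u$ for $u\le1$, and the two sides differ by at most $u$ for $u>1$. Since $u>1$ requires $s>w$,
\begin{equation}
\sigma_{ab}(w)=\bigl\langle\hat C_{ab}(0,\mu)\bigr\rangle
+\frac{1-S}{w}\bigl\langle\nu\,\partial_\lambda\hat C_{ab}(0,\mu)\bigr\rangle+O(e^{-w/L_+}).
\label{wide}
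\end{equation}
The error is uniform in the thicknesses and the boundary coefficients. It follows that
\[
\GMR(w)=\GMR(\infty)\,\frac{1-X_\Delta/w}{1-X_F/w}+O(e^{-w/L_+}),\qquad
X_\Delta=-(1-S)\left.\frac{\langle\nu\,\partial_\lambda\Delta\hat C\rangle}{\langle\Delta\hat C\rangle}\right|_{\lambda=0},
\]
where $X_F$ is defined in the same way from $\hat C_F$. The length that governs the onset of the size effect is thus $X_\Delta-X_F$. The GMR initially falls if this length is positive and rises if it is negative.

\medskip\noindent\textbf{Narrow wires.}
As $w\to0$,
\begin{equation}
\GMR(w)=\frac{A+O(w^2)}{\ln(t/w)+O(1)},\qquad
A=\frac2\pi\int_0^1d\mu\,\sqrt{1-\mu^2}\int_0^\infty d\lambda\,\Delta\hat C(\lambda,\mu).
\label{narrow}
\end{equation}
The coefficient $A$ does not depend on $S$, and it is positive by Eq.~(\ref{square}) and continuity in $\lambda$. The error terms are uniform in $L$ as $L\to\infty$.

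To derive this, change variables in Eq.~(\ref{exact}) to $(X,Y,Z)=s{\bf n}$:
\begin{equation}
\sigma_{ab}(w)=w\int_0^\infty du\,W(u)\,p_{ab}(wu),\qquad
p_{ab}(X)=\frac{3}{2\pi}\int dY\,dZ\,\frac{Z^2}{s^4}\,C_{ab}(s,|Y|/s).
\label{p}
\end{equation}
Because $s\ge|Y|$, we have $C_{ab}(s,|Y|/s)\le C_*(Y)$, where $C_*(Y)=\sum_{ab}C_{ab}(|Y|,1)$ is evaluated at $L=\infty$. This function is integrable, since Eqs.~(\ref{slab}) and (\ref{bounds}) keep $\hat C_{ab}(0,1)$ bounded as $L\to\infty$. Also, at most a fraction $3s/D$ of the starting points lead to an interface or outer surface within a length $s$. Hence $0\le1-C_{ab}\le s/s_0$, with $1/s_0=1/L_-+3/D$.

The first bound shows that the region $Y^2+Z^2>s_0^2$ contributes $O(1)$ to $p_{ab}$. The second shows that setting $C_{ab}=1$ inside this disc changes $p_{ab}$ by $O(1)$. The remaining integral is elementary, and uniformly in $X$
\begin{equation}
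p_{ab}(X)=\tfrac32\max\{\ln(s_0/X),0\}+O(1).
\label{plog}
\end{equation}
Thus $\sigma_F=wM_S\,[3\ln(t/w)+O(1)]$.

Only $|Y|\ge t$ contributes to $\Delta p$. In that region $s\ge t$, $\partial s/\partial X=X/s$, and $|\partial_sC_{ab}|\le C_*(Y)/L_-$ at fixed $Y$. Therefore $\Delta p$ is bounded and $\Delta p(X)=\Delta p(0)+O(X^2)$, which gives $\Delta\sigma=wM_S[\Delta p(0)+O(w^2)]$. In polar coordinates
\[
\Delta p(0)=\frac6\pi\int_0^1d\mu\,\sqrt{1-\mu^2}\int_0^\infty\frac{ds}{s}\,\Delta C(s,\mu)=3A ,
\]
where we used $1/s=\int_0^\infty e^{-\lambda s}d\lambda$. This proves Eq.~(\ref{narrow}).

The isotropic effective mean free paths of MCH are all of order $L_{\rm eff}\sim w\ln(t/w)$ in this limit. Since $\Delta C=0$ for $s<t$, they predict a GMR of order at most $\exp(-{\rm const}\times t/L_{\rm eff})$. That approximation therefore fails in narrow wires. It misses the electrons that cross the spacer while moving almost parallel to the sides.

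\medskip\noindent\textbf{Thin stacks.}
Take the bulk scattering case with $r+\tau=1$ and $P=1$. Fix $S$, $r$, the mean free paths, and the ratio $t/t_F$. Then \emph{for all sufficiently small $D$ the GMR is a strictly increasing function of $w$ on $0<w<\infty$.} We first prove this in the limit $D\to0$ and then control the approach to the limit.

The layers and directions successively traversed by a path form a Markov chain with six states. It is irreducible and doubly stochastic. As $D\to0$, the ergodic theorem shows that the fraction of a path spent in each layer tends to that layer's share of the thickness. Hence $C_{ab}\to e^{-\gamma_{ab}s}$ for $\mu>0$, with $\gamma_{ab}=(t_F/L_a+t_F/L_b+t/L)/D$. In the limit
\[
\GMR(w)=\frac{\int ds\,G(s)\,C_F(s)\,Q(s/w)}{\int ds\,C_F(s)\,Q(s/w)},\qquad
G(s)=1-\frac{1}{\cosh[(\gamma_{\dn\dn}-\gamma_{\up\up})s/2]},
\]
where $Q(u)=\langle W(\nu u)\rangle$. With $M(v)=\int_0^vW$, an integration by parts gives $Q(u)=3u^{-3}\int_0^uvM(v)\,dv$.

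We claim that $\ln Q$ is a concave function of $\ln u$. Let $u=n+\theta$ with $n=[u]$, and let $\varepsilon=1-S$. Bernoulli's inequality gives
\[
W+uW'=S^n(1-\varepsilon n-2\varepsilon\theta)\le S^{2n}(1-\varepsilon\theta)^2=W^2 .
\]
Since $0\le M\le u$, it follows that $(W+uW')M\le uW^2$. The continuous function $uW/M$ is therefore nonincreasing, so $M(e^x)$ is log-concave in $x$. The integral from $-\infty$ to $x$ of a log-concave function is log-concave~\cite{prekopa}. Applying this to $e^{2x}M(e^x)$ proves the claim.

Thus $\chi(u)=-uQ'(u)/Q(u)$ is nondecreasing, and it starts as $3\varepsilon u/8$. Differentiation gives
\[
w\,\partial_w\GMR={\rm Cov}\bigl(G(s),\chi(s/w)\bigr),
\]
with respect to the probability density proportional to $C_F(s)Q(s/w)$. This covariance is positive, because $G$ is strictly increasing and $\chi$ is nondecreasing and not constant. Moreover $w^2\partial_w\GMR$ tends to $(3\varepsilon/8)\,{\rm Cov}(G,s)>0$ as $w\to\infty$. It is therefore bounded below by a positive number on any range $w\ge w_0>0$.

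For finite $D$ we note that $0\le W\le1$, $0\le w^2\partial_wW(\nu s/w)\le s$, and $C_{ab}\le e^{-s/L_+}$. By dominated convergence, $\sigma_{ab}$ and $w^2\partial_w\sigma_{ab}$ approach their $D\to0$ limits uniformly in $w$. For small $D$ the GMR is thus strictly increasing on $w\ge w_0$.

It remains to choose $w_0$ independently of $D$. In the present case $e^{-s/L_-}\le C_{ab}\le e^{-s/L_+}$, and $C_{ab}$ decreases with $s$ at fixed $Y$. The upper bound gives $\sigma_F/w\le{\rm const}\times\ln(L_+/w)$ for small $w$. Differentiating Eq.~(\ref{p}) gives
\[
-Xp_F'(X)\ge\frac6\pi\int dY\,dZ\,\frac{X^2Z^2}{s^6}\,C_F .
\]
The region $s\le2X$ makes this at least a positive constant for $X\le L_-$. Hence
\[
-\frac{\partial\ln(\sigma_F/w)}{\partial\ln w}\ge\frac{c}{\ln(L_+/w)}
\]
for small $w$, with $c>0$ independent of $D$.

Next, write each difference in Eq.~(\ref{product}) as an integral over the inverse mean free path. This gives $\Delta C=s^2\Phi$, where at fixed $Y$ the function $\Phi$ is a positive superposition of exponentials $e^{-\gamma s}$. Their rates lie between $1/L_+$ and $1/L_-$, and their total weight is at most $(1/L_\dn-1/L_\up)^2$. Inserting this in Eq.~(\ref{p}) shows that $\Delta p'(X)$ is bounded uniformly in $X$ and $D$. It also shows, by dominated convergence, that $\Delta p(0)$ has a positive limit as $D\to0$. Hence $\partial\ln(\Delta\sigma/w)/\partial\ln w=O(w)$, and
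\[
\frac{\partial\ln\GMR}{\partial\ln w}\ge\frac{c}{\ln(L_+/w)}-O(w).
\]
This is positive below some $w_0$ that does not depend on $D$, which completes the proof.

\medskip\noindent\textbf{Clean spacers.}
Take the ordered case, and let $L\to\infty$ with everything else fixed. A superscript $0$ denotes a value in this limit. For every finite width and every $S<1$,
\begin{equation}
\frac{\GMR(w)}{\GMR(\infty)}\sim\frac{B\,\GMR^0(w)}{\Delta\sigma^0(\infty)}\,\ln\frac Lt\to\infty,
\qquad B=\frac{3t^2}{2D}\,\frac{1+r}{1-r}.
\label{enhance}
\end{equation}
Furthermore, every width $w_{1/2}$ at which the GMR is half its slab value obeys
\begin{equation}
w_{1/2}=t\,(t/L)^{\alpha+o(1)},\qquad \alpha=\frac{2A^0B}{\Delta\sigma^0(\infty)}>0 .
\label{half}
\end{equation}

We begin with the slab, so that $\lambda=0$. Since $\rho_a-r=O(f_a^2)=O(\mu)$, the bounds (\ref{bounds}) give
\[
H_a=\frac{rk}{1-\eta r}+O(1)
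\]
uniformly in $\mu$ and $L$. The first term is spin independent. By Eq.~(\ref{square}), $\Delta\sigma(\infty)$ is then bounded, and it increases to a finite positive limit $\Delta\sigma^0(\infty)$. The same estimate reduces Eq.~(\ref{slab}) to the Fuchs expression for the spacer:
\[
D\hat C_{aa}=\frac{t^2}{\mu}\,\phi\Bigl(\frac{t}{\mu L}\Bigr)+O(1),\qquad
\phi(v)=\frac1v-\frac{(1-r)(1-e^{-v})}{v^2(1-re^{-v})}.
\]
For small $v$ we have $\phi=(1+r)/[2(1-r)]+O(v)$, and for large $v$ we have $\phi=O(1/v)$. Integrating over $\mu$ gives
\begin{equation}
\sigma_F(\infty)=B\ln(L/t)+O(1).
\label{shunt}
\end{equation}
At finite $w$, on the other hand, Eqs.~(\ref{p}) and (\ref{plog}) keep $\sigma_F(w)$ bounded. Both $\sigma_F(w)$ and $\Delta\sigma(w)$ increase with $L$, so they have finite positive limits. This proves Eq.~(\ref{enhance}). Since $\GMR\le1$, no choice of $w$ gives faster than logarithmic growth.

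A half-width exists by continuity and Eq.~(\ref{narrow}). Choose $w_1$ so that $\Delta\sigma^0(w_1)>\Delta\sigma^0(\infty)/2$. For large $L$ and all $w\ge w_1$,
\[
\GMR(w)\ge\Delta\sigma(w_1)/\sigma_F(\infty)>\GMR(\infty)/2 .
\]
On any fixed range $w_0\le w\le w_1$ the GMR is at least $\Delta\sigma(w_0)/\sigma_F^0(w_1)$. This stays away from zero while $\GMR(\infty)\to0$. Hence $w_{1/2}\to0$, and we may use Eq.~(\ref{narrow}), which is uniform in $L$. Equating it to $\Delta\sigma(\infty)/2\sigma_F(\infty)$ and using Eq.~(\ref{shunt}) gives Eq.~(\ref{half}).

As an example, let $r=P_a=0$, and let $L_\up,L_\dn\to0$ at fixed ratio. To leading order $\Delta\hat C^0=(\mu\delta^2/D)\,e^{-\lambda t/\mu}$, with $\delta=\tau_\up L_\up-\tau_\dn L_\dn$. Then $A^0\simeq\delta^2/(8Dt)$ and $\Delta\sigma^0(\infty)\simeq3\delta^2/(8D)$, so that $\alpha\to t/D$. For three layers of equal thickness the exponent is $1/3$.

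The enhancement comes from electrons that travel almost parallel to the layers inside the spacer. They shunt the slab and contribute little to $\Delta\sigma$. The sides cut their paths short while sparing many of the electrons that cross from one ferromagnet to the other. The half-width shrinks as $L$ grows because the slab value to which it refers is shunted more and more strongly.

\medskip\noindent\textbf{Compensation and inversion.}
Fix any $S<1$, any $t$ and $L$, and any $L_\up>L_\dn$. Then \emph{the remaining parameters can be chosen to bring $\GMR(w)/\GMR(\infty)$ arbitrarily close to any prescribed real number.} In particular, a symmetric trilayer with positive slab GMR can have negative GMR as a wire.

Take $r_a=P_a=0$, $\tau_\dn=1$, and $\tau_\up=(L_\dn+\delta)/L_\up$ with $|\delta|$ small. Let $t_F=w$ be large. Now $\rho_a=0$ and $H_a=\tau_a\ell_a(1-f_a)$. At $\lambda=0$, up to terms $O(we^{-w/L_+})$,
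\[
H_\up-H_\dn=\delta,\qquad
-\partial_\lambda(H_\up-H_\dn)=\Lambda+\delta L_\up,\qquad \Lambda=L_\dn(L_\up-L_\dn)>0 .
\]
Let $I_0=\langle\mu e^{-t/\mu L}\rangle$ and $I_1=\langle\nu\mu e^{-t/\mu L}\rangle$. Equations (\ref{square}) and (\ref{wide}) give, apart from exponentially small terms,
\[
D\,\Delta\sigma(\infty)=I_0\delta^2,\qquad
D\,\Delta\sigma(w)=I_0\delta^2-\frac{2(1-S)I_1\Lambda\delta}{w}+O(\delta^2/w).
\]
Choose $\delta=\vartheta(1-S)I_1\Lambda/(I_0w)$, with a fixed real $\vartheta\ne0$. Equation (\ref{wide}) also gives $\sigma_F(w)/\sigma_F(\infty)\to1$ as $w\to\infty$. Therefore
\begin{equation}
\frac{\GMR(w)}{\GMR(\infty)}\to1-\frac2\vartheta ,
\end{equation}
which proves the statement.

For $0<\vartheta<2$ and large $w$ the GMR is negative, and by continuity it remains so on an open set of parameters. If such a stack is held fixed and its width is varied, the GMR is positive for both very wide and very narrow wires. It therefore changes sign at least twice. The effect arises because the slab signal is quadratic in the net asymmetry $\delta$, whereas the edge correction is linear in it. The GMR itself is small in this regime.

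\medskip\noindent\textbf{Spin-dependent sides.}
Let the sides have specularity $S_a<1$ in the ferromagnets and $S_{PM}<1$ in the spacer. Then $\GMR(w)\ln(t/w)$ still tends to a finite limit as $w\to0$. The limit is positive in the ordered case with $S_\up\ge S_\dn$.

The side collisions are equally spaced along a path. The product of their specularities, averaged over $x$, therefore depends only on $u$ and on the vertical motion. It is bounded by the $W(u)$ of the largest specularity, and it equals the local $W(u)$ for a path that stays in one layer. The estimates leading to Eq.~(\ref{plog}) now give
\[
\sigma_F=\frac{3w}{2D}\ln\frac tw\,\sum_a\bigl(2t_FM_{S_a}+tM_{S_{PM}}\bigr)+O(w).
\]
The ratio $\Delta\sigma/w$ converges by dominated convergence, since only $|Y|\ge t$ contributes. For each $x$ the side factors can be absorbed into $\Pi$, $U_a$, and $V_b$ in Eq.~(\ref{product}). In the ordered case with $S_\up\ge S_\dn$ no term is negative, and the paths with no side collision give a positive contribution.

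\medskip\noindent\textbf{Angle-dependent sides.}
Finally, let the common specularity depend on $\nu$. Assume that $1-S(\nu)\sim c\nu^\zeta$ as $\nu\to0$, and that $1-S(\nu)\ge c'\nu^\zeta$ for all $\nu$, where $c,c',\zeta>0$. Soffer's model of a rough surface~\cite{soffer} has $\zeta=2$. With $\beta=1/(1+\zeta)$,
\begin{equation}
\lim_{w\to0}\GMR(w)=
\frac{\int_0^1d\mu\,\sqrt{1-\mu^2}\int_0^\infty d\lambda\,\lambda^{\beta-1}\,\Delta\hat C(\lambda,\mu)}
{\int_0^1d\mu\,\sqrt{1-\mu^2}\int_0^\infty d\lambda\,\lambda^{\beta-1}\,\hat C_F(\lambda,\mu)}>0 .
\label{soffer}
\end{equation}
The limit does not depend on the roughness amplitude $c$.

Since $\nu$ is conserved, Eq.~(\ref{exact}) still holds. Put $\nu=(w/c)^\beta v$. As $w\to0$ the factor $W$ tends to $\exp(-v^{1+\zeta}s)$, and it is bounded by
\[
e^{-(1-S)(u-1)}\le\exp\bigl[1-(c'/c)\,v^{1+\zeta}s\bigr].
\]
The integral of this bound over $v$ is proportional to $s^{-\beta}$, which is integrable at $s=0$ because $\beta<1$. Dominated convergence gives
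\[
\sigma_{ab}\sim\frac6\pi\,\Gamma(1+\beta)\Bigl(\frac wc\Bigr)^{\beta}
\int_0^1d\mu\,\sqrt{1-\mu^2}\int_0^\infty ds\,s^{-\beta}\,C_{ab}(s,\mu).
\]
Writing $s^{-\beta}=\int_0^\infty\lambda^{\beta-1}e^{-\lambda s}d\lambda/\Gamma(\beta)$ yields Eq.~(\ref{soffer}), and Eq.~(\ref{square}) shows that the limit is positive.

For the thin stacks considered above, Eq.~(\ref{soffer}) tends as $D\to0$ to
\[
1-\frac{2\gamma_{\up\dn}^{\beta-1}}{\gamma_{\up\up}^{\beta-1}+\gamma_{\dn\dn}^{\beta-1}} .
\]
The slab value is the same expression with $\beta=0$. For weak spin asymmetry the ratio of the two is $(1-\beta)(2-\beta)/2$. With Soffer sides, such a wire keeps $5/9$ of its slab GMR as its width goes to zero.

\section{CONCLUSION}

We have solved the Boltzmann model of a laterally confined trilayer at every width. The sides enter through the single function $W$, and the conductivity of the wire is a sum of slab conductivities with complex, direction-dependent mean free paths. For nearly specular sides one direction-dependent scattering rate is enough, with the error bounded by Eq.~(\ref{cottey}).

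The decrease of the GMR found numerically by MCH holds at every width for thin specular stacks with bulk spin asymmetry. It is not a general property of spin-independent sides. A clean spacer gives an unbounded enhancement and a half-width that vanishes as a power of $1/L$. Near compensation the GMR can change sign. No single rescaled curve can therefore describe all trilayers. In very narrow wires the GMR decays as an inverse logarithm when the specularity is constant, and it saturates at a positive value when the sides are specular at grazing incidence.

These results do not contradict the curves that MCH computed for Co/Cu/Co, and we have not proved monotonicity for those particular parameters. Equation (\ref{series}) reduces that question to quadratures. Our statements also concern the classical model. Quantum mechanics modifies the contribution of grazing electrons~\cite{tesanovic}, so the logarithms in Eqs.~(\ref{narrow}) and (\ref{enhance}) can be followed over only a finite range in a real metal. Thick, clean spacers with diffuse sides are the natural place to look for them.

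\end{document}
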